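# Moving Fundamental Strings in M(atrix) Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct quantum states of $U(N)$ M(atrix) theory that describe arbitrary networks of fundamental strings stretched between moving D-particles. For every $N$ and all string numbers allowed by the Gauss law, the exact Schrödinger evolution follows the classical motion of the network as long as no two D-particles collide. The error in norm is $O(\sqrt\epsilon)$, where $\epsilon^{-2/3}$ is the size of the network in eleven dimensional Planck units. Neither a BPS condition nor an energy gap is assumed. We then obtain non-wrapping closed strings of arbitrary shape, and the probability that a passing D-particle cuts a string.

## 1 Introduction

According to Banks, Fischler, Shenker and Susskind [1], M-theory is described by the supersymmetric quantum mechanics of $N$ D-particles. The extended objects of type IIA theory should then appear among the states of this model. The supersymmetry algebra contains a central charge for the longitudinal membrane, which is the fundamental string [2].

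Imamura [3] used this charge and the BPS condition to identify a wrapped string with a photon of the dual Yang-Mills theory, and a chain of strings joining several D-particles with a set of W-bosons (see also [4]). His solutions are classical, and his strings are straight and static. He set aside the quantum treatment of a single string and listed the non-wrapping closed string as an open problem.

The purpose of this paper is to construct strings that are quantum, curved and moving. We prove three statements in the full supersymmetric model.

- **(I)** Every collision-free motion of D-particles joined by a gauge invariant network of strings is followed by an exact solution of the Schrödinger equation (Sec. 4).
- **(II)** Every smooth embedded solution of the equation of a closed string with D-particle inertia is a large $N$ limit of such solutions (Sec. 5).
- **(III)** A D-particle passing close to a string cuts it with the probability (20), which is independent of polarization (Sec. 6).

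Let us compare these with earlier work. Wrapped BPS strings were counted in [5]. Supertubes [6] and rotating fuzzy tori [7] are special classical solutions carrying string current. Taylor [8] describes a straight array of D-particles whose quantized off-diagonal modes give the right string charge. Closed chains of string bits also occur in AdS/CFT [9].

For $N=2$ the linear potential was found in the Born-Oppenheimer approximation in [10], and exact excited bound states were recently obtained in [11]. For general $N$, the expansions and scattering results of [12] concern separated objects with no strings excited between them.

A linear potential is thus expected for any $N$, but for $N\ge3$ there is an obstacle to proving it. A string can split on a D-particle lying on it at no cost in energy, and the coupling responsible is naively strong enough to change the string numbers during the motion. The straight chain of [3] sits exactly on this resonance, so adiabatic theorems with a gap [13] do not apply to it. We show that the vertex is bounded by the square root of the energy gap, and that this suffices. The bound is a relative of the null structure of the Yang-Mills equations [14]. We use the wave packet method of [13] and a regularized energy denominator, as in adiabatic theory without a gap [15]. To our knowledge (I)–(III) are new.

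As in [3], our strings are those of the non-S-dualized description, not the matrix strings of [16]. Unlike [3], we leave the transverse space uncompactified, so that the quantum theory is mathematically well defined.

We end this section with our conventions. The Hamiltonian is
$$H={\rm Tr}\Big(\tfrac12P_aP_a-\tfrac14[X_a,X_b]^2+\tfrac12\theta^T\gamma_a[X_a,\theta]\Big),\qquad \{\theta^\alpha_{ij},\theta^\beta_{kl}\}=\delta^{\alpha\beta}\delta_{il}\delta_{jk},$$
with nine real symmetric $16\times16$ matrices $\gamma_a$. The unit of length is $(2\pi g_{\rm str})^{1/3}l_s$, and the unit of tension is $1/2\pi l_s^2$. Physical states are $U(N)$ invariant. On smooth physical states of compact support $H\geq0$, and we take its Friedrichs extension.

Putting $X=\epsilon^{-2/3}Y$ and $t=\epsilon^{-1/3}s$, the Schrödinger equation becomes
$$i\epsilon\partial_s\Psi=H_\epsilon\Psi,\qquad H_\epsilon=-\frac{\epsilon^2}2\Delta_Y+\frac1{\epsilon^2}V(Y)+F(Y),\tag{1}$$
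$$V(Y)=-\tfrac14{\rm Tr}[Y_a,Y_b]^2,\qquad F(Y)=\sum_{i,j,k}\theta_{ki}^T\,\gamma\cdot Y_{ij}\,\theta_{jk}.$$
Constants $C$ may depend on $N$, the string numbers, the trajectory and the initial packet, but never on $\epsilon$.

## 2 Hamiltonian near the flat directions

Let $x={\rm diag}(x_1,\dots,x_N)$ with distinct points $x_i\in\mathbb R^9$. Write $x_{ij}=x_i-x_j$, $\ell_{ij}=|x_{ij}|$ and $\hat x_{ij}=x_{ij}/\ell_{ij}$. The space of matrices is the orthogonal sum of three parts:

- the diagonal matrices;
- the transverse matrices $W_x=\{w:\ w_{ii}=0,\ x_{ij}\cdot w_{ij}=0\}$;
- the longitudinal matrices $[\omega,x]$, with $\omega$ anti-Hermitian and off-diagonal.

The stabilizer of $x$ is $U(1)^N$. By the inverse function theorem and compactness of the orbit, $Y=U(x+\epsilon w)U^{-1}$ parametrizes a neighborhood of the orbit of a given $x^0$, uniquely up to $U(1)^N$. Here $|x-x^0|<\rho$, $w\in W_x$ and $\epsilon|w|<\rho$, and $\rho$ is uniform for $x^0$ in a compact set. Physical wave functions on this neighborhood are $U(1)^N$ invariant functions of $(x,w)$. This is the slice used by Lin and Yin [12].

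We need the Laplacian through order $\epsilon$. Consider a displacement $\delta x$ with $w$ parallel transported, a displacement $\eta\in W_x$ of $\epsilon w$, and a gauge rotation $\omega$. Together they give
$$\delta Y=(1+\epsilon M)\big(\delta x+\eta+[\omega,x]\big),$$
where
$$M\eta=0,\qquad M[\omega,x]=[\omega,w],\qquad (M\delta x)_{ij}=-x_{ij}\frac{\delta x_{ij}\cdot w_{ij}}{\ell_{ij}^2}\quad(i\ne j),$$
and $M\delta x$ has no diagonal part. On a physical state the derivative along $\omega$ is a constant matrix acting on the fermions. Hence, in the three orthogonal components,
$$\epsilon\,{\rm grad}\,\Psi=(1+\epsilon M^T)^{-1}\big(\epsilon\nabla\Psi,\ \partial_w\Psi,\ \epsilon\,\mathcal G(x)\Psi\big).$$
Here $\nabla$ is the covariant derivative in $x$ and $\mathcal G(x)$ is a smooth matrix.

Since $M\eta=0$ and $M\delta x$ is longitudinal, $M^T$ maps diagonal and transverse vectors to longitudinal ones. The first two components of $\epsilon\,{\rm grad}\,\Psi$ are therefore $\epsilon\nabla\Psi$ and $\partial_w\Psi$ up to $O(\epsilon^2)$, and the third is $O(\epsilon)$.

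The measure is $J\,dx\,dw$ with $J\propto\det(1+\epsilon M)\prod_{i<j}\ell_{ij}^2$. The trace of $M$ is linear in $w$ and $U(1)^N$ invariant, so it vanishes. Thus $\partial_w\log J=O(\epsilon^2)$ and $\epsilon\nabla\log J=O(\epsilon)$. Absorbing $J^{1/2}$ into $\Psi$ changes the kinetic energy, after an integration by parts, by a potential of order $\epsilon^2$.

Expanding $V$ and $F$, and using $x_{ij}+x_{jk}+x_{ki}=0$ and transversality in the cubic term, we obtain
$$H_\epsilon=-\frac{\epsilon^2}2\nabla^2+H_0+\epsilon H_1+\epsilon^2R_\epsilon,\tag{2}$$
$$H_0=-\tfrac12\Delta_w+\sum_{i<j}\Big(\ell_{ij}^2|w_{ij}|^2+\theta_{ij}^\dagger\,\gamma\cdot x_{ij}\,\theta_{ij}\Big),$$
$$H_1=-2\sum_{i,j,k\ {\rm distinct}}(x_{ij}\cdot w_{jk})(w_{ki}\cdot w_{ij})+F(w).\tag{3}$$
The remainder $R_\epsilon$ has order at most two in $\epsilon\nabla$ and $\partial_w$. Its coefficients are polynomials in $w$ times smooth functions of $(x,\epsilon w,\epsilon)$.

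## 3 Charges and vertices of strings

We shall work near a smooth trajectory $x(s)$ on a compact interval. For each pair $i<j$, choose a unit vector $o$ such that $\hat x_{ij}(s)$ never equals $-o$. The spin rotation
$$(1+\gamma\cdot\hat x_{ij}\,\gamma\cdot o)/\sqrt{2+2\hat x_{ij}\cdot o}$$
carries $o$ to $\hat x_{ij}$. It provides real orthonormal bases, analytic in $x$, of two kinds: vectors $e^A_{ij}=e^A_{ji}$ orthogonal to $x_{ij}$, and spinors $\zeta^A_{ij}$, $\zeta^A_{ji}$ with $\gamma\cdot\hat x_{ij}=+1,-1$ respectively. In both cases $A=1,\dots,8$. For $i\ne j$ we expand
$$w_{ij}=\frac1{\sqrt{2\ell_{ij}}}\sum_Ae^A_{ij}\big(a^A_{ij}+a^{A\dagger}_{ji}\big),\qquad\theta_{ij}=\sum_A\big(\zeta^A_{ij}f^A_{ij}+\zeta^A_{ji}f^{A\dagger}_{ji}\big).\tag{4}$$
The zero point energies cancel, leaving
$$H_0=\sum_{i\ne j}\ell_{ij}N_{ij},\qquad N_{ij}=\sum_A\big(a^{A\dagger}_{ij}a^A_{ij}+f^{A\dagger}_{ij}f^A_{ij}\big).$$

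The oscillators and the $\theta_{ii}$ act on a fixed space $\mathcal F$. Passing to it involves only a rotation of frames and a dilation for each pair. Hence $\nabla=\partial_x+i\mathcal A(x)$, where $\mathcal A$ is a sum of $U(1)^N$ invariant quadratic expressions, each in the oscillators of one pair.

Let $\mathcal F_n$ be the finite dimensional subspace with $N_{ij}=n_{ij}$, and let $\Pi_n$ project onto it. On $\mathcal F_n$ we have $H_0=E_n(x)\equiv\sum n_{ij}\ell_{ij}$. The residual Gauss law is
$$\sum_jn_{ij}=\sum_jn_{ji}\qquad\text{for every }i.\tag{5}$$

The quanta in (4) are the strings of [3]. The string central charge of [2] generates the gauge transformation with parameter $X$, and its leading part is
$$\sum_ix_i\sum_j(N_{ij}-N_{ji})=\sum_{i\neq j}N_{ij}\,x_{ij}.$$
Each quantum carries charge $x_{ij}$ and energy $|x_{ij}|$. The network as a whole need not be BPS.

For a momentum $p\in\mathbb R^{9N}$ put
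$$B=p\cdot\mathcal A(x)+H_1(x),\qquad B_m=\Pi_mB\,\Pi_n,\qquad D_m=E_m-E_n.$$
Let $1_{ij}$ denote one string of type $(ij)$. By (3) and (4), $B_m$ with $m\ne n$ can be nonzero only in the following cases.

| $m-n$ | $D_m$ |
|---|---|
| $\pm(1_{ij}+1_{ji})$ | $\pm2\ell_{ij}$ |
| $\pm(1_{ij}+1_{jk}+1_{ki})$ | $\pm(\ell_{ij}+\ell_{jk}+\ell_{ki})$ |
| $\pm(1_{ij}+1_{jk}-1_{ik})$ | $\pm(\ell_{ij}+\ell_{jk}-\ell_{ik})$ |

All of these preserve (5). The terms of $F(w)$ containing $\theta_{ii}$ either preserve $n$ or belong to the first line. Each $D_m$ has a fixed sign $\sigma_m$, but in the last line it vanishes when $x_j$ lies between $x_i$ and $x_k$.

The key inequalities are
$$\|B_m\|^2\le C|D_m|,\qquad|\partial_xD_m|^2\le C|D_m|,\tag{6}$$
uniformly for $(x,p)$ in a compact set with distinct $x_i$. They are immediate for the first two lines. For the third, which receives no contribution from $\mathcal A$, we use the identity
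$$\ell_{ij}+\ell_{jk}-\ell_{ik}=\tfrac12\ell_{ij}|\hat x_{ij}-\hat x_{ik}|^2+\tfrac12\ell_{jk}|\hat x_{jk}-\hat x_{ik}|^2.$$
The three directions $\hat x_{ij},\hat x_{jk},\hat x_{ik}$ thus agree up to $C\sqrt{|D_m|}$. The gradient of $D_m$ consists of their differences, which gives the second inequality.

Each bosonic term of $B_m$ contains the product of one side of the triangle with a polarization orthogonal to another side, so it is $O(\sqrt{|D_m|})$. Each fermionic term contains $\zeta^T\gamma\cdot e\,\zeta'$. Here $\gamma\cdot\nu\,\zeta=\zeta$, $\gamma\cdot\nu'\zeta'=\zeta'$ and $e\cdot\nu''=0$, where $\nu,\nu',\nu''$ are the three directions in some order. Since $\gamma\cdot e$ anticommutes with $\gamma\cdot\nu''$,
$$\zeta^T\gamma\cdot e\,\zeta'=\tfrac12\zeta^T\big[\gamma\cdot(\nu-\nu'')\,\gamma\cdot e+\gamma\cdot e\,\gamma\cdot(\nu'-\nu'')\big]\zeta'.$$
This is also $O(\sqrt{|D_m|})$, and (6) is proved.

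## 4 Fundamental string solution

Take nonnegative integers $n_{ij}$ obeying (5). Let $x(s)$, $0\le s\le T$, solve
$$\ddot x_i=-\sum_{j\neq i}(n_{ij}+n_{ji})\,\hat x_{ij},\tag{7}$$
with the $x_i(s)$ distinct. This solution is real analytic. Put $p=\dot x$ and $\dot S=\frac12p^2-E_n$.

For a Schwartz function $\phi(\xi)$ with values in finitely many physical sectors $\mathcal F_m$, define the packet
$$(\mathcal W_s\phi)(x)=\epsilon^{-9N/4}\,e^{\frac i\epsilon[S+p\cdot(x-x(s))]}\,\phi\Big(\frac{x-x(s)}{\sqrt\epsilon}\Big).$$
We multiply it by a fixed smooth cutoff in $|x-x(s)|$ and $\epsilon|w|$, equal to one near zero and supported in the neighborhood of Sec. 2. This makes it a smooth physical state of compact support. The cutoff affects the estimates below by less than any power of $\epsilon$.

Let a normalized Schwartz profile $g(s,\xi)$ and a unit vector $\chi(s)\in\mathcal F_n$ evolve by
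$$i\partial_sg=Qg,\quad Q=-\tfrac12\Delta_\xi+\tfrac12\,\xi\cdot\partial^2E_n(x(s))\,\xi,\qquad i\dot\chi=\Pi_nB(s)\Pi_n\chi.\tag{8}$$
Here $B(s)$ is evaluated at $(x(s),p(s))$. Since $Q$ is quadratic, $g$ stays bounded in Schwartz space. The second equation transports the polarizations of the strings and the spins of the D-particles.

**Statement (I).** *For any such $N$, $n$, $x(s)$, $g(0)$ and $\chi(0)$, and for small $\epsilon$,*
$$\sup_{0\le s\le T}\big\|e^{-isH_\epsilon/\epsilon}\,\mathcal W_0(g\chi)-\mathcal W_s(g\chi)\big\|\le C\sqrt\epsilon.\tag{9}$$

To prove it, insert a packet into (2) and expand about $x(s)$. The terms of order $\epsilon^0$ and $\epsilon^{1/2}$ cancel by the definition of $S$ and by (7), except for $H_0-E_n$, which we keep unexpanded. The result is
$$\Big(i\partial_s-\frac{H_\epsilon}\epsilon\Big)\mathcal W_s\phi=\mathcal W_s\Big[i\partial_s-Q-B(s)-\frac1\epsilon D\big(x(s)+\sqrt\epsilon\,\xi\big)\Big]\phi+O(\sqrt\epsilon).\tag{10}$$
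Here $D=D_m$ on $\mathcal F_m$, and the error is bounded by $C\sqrt\epsilon$ times a Schwartz seminorm of $\phi$.

On $\phi_0=g\chi$ the bracket gives $-\sum_{m\ne n}B_m\phi_0$, which is not small. We cancel it by adding
$$\phi_m=-\frac{\epsilon\,B_m(s)}{D_m(s)+\sigma_m\epsilon}\,\phi_0\tag{11}$$
for each of the finitely many $m$ in the table. Write $d=|D_m(s)|$. In every Schwartz seminorm, (6) gives
$$\phi_m=O\Big(\frac{\epsilon\sqrt d}{d+\epsilon}\Big)=O(\sqrt\epsilon).\tag{12}$$
Four kinds of terms remain in (10).

First, the cancellation is incomplete:
$$-B_m\phi_0-\frac{D_m(s)}{\epsilon}\phi_m=-\frac\epsilon{d+\epsilon}B_m\phi_0=O(\sqrt\epsilon).$$

Second, $B\phi_m=O(\sqrt\epsilon)$ by (12).

Third, the second inequality of (6) and Taylor's formula give
$$\big|D_m(x(s)+\sqrt\epsilon\,\xi)-D_m(s)\big|\le C\big(\sqrt{\epsilon d}\,|\xi|+\epsilon|\xi|^2\big)$$
on the support of the cutoff. By (12), the corresponding term is at most $C(\sqrt{\epsilon d}+\epsilon)\sqrt d/(d+\epsilon)\le C\sqrt\epsilon$.

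Fourth, (8) and (6) give
$$\|(i\partial_s-Q)\phi_m\|\le C\Big(\sqrt\epsilon+\frac{\epsilon\|\dot B_m\|}{d+\epsilon}+\frac{\epsilon|\dot d|}{(d+\epsilon)^{3/2}}\Big).$$
This need not be small at each instant, but its integral is. Let $q(s)$ be the real or imaginary part of a matrix element of $B_m(s)$, so that $q^2\le Cd$. Both $q$ and $d$ are analytic, so $[0,T]$ divides into finitely many intervals on which they are monotone. On each interval we change variables to $q$ or to $d$, and find
$$\int_0^T\frac{\epsilon|\dot q|}{d+\epsilon}ds\le C\int_{-\infty}^\infty\frac{\epsilon\,dq}{q^2+\epsilon}\le C\sqrt\epsilon,\qquad\int_0^T\frac{\epsilon|\dot d|}{(d+\epsilon)^{3/2}}ds\le C\sqrt\epsilon.$$

Thus $\mathcal W_s(\phi_0+\sum_m\phi_m)$ solves (1), divided by $\epsilon$, up to a term whose norm has time integral $O(\sqrt\epsilon)$. Duhamel's formula and unitarity bound its distance from the exact solution with the same initial value by $C\sqrt\epsilon$. Dropping the $\phi_m$ at both ends by (12) proves (9).

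We define the probability of string numbers $m$ as follows. Restrict the wave function to the neighborhood of $x(s)$, extend it by zero in $w$, and take the squared norm of its component in $\mathcal F_m$. By (9) the numbers are $n$ with probability $1-O(\epsilon)$, during a time in which the network can change its shape completely.

As an example, put $x_1,\dots,x_N$ at rest in order on a line, with $n_{i,i+1}=1$. Close the chain by $n_{N1}=1$, which takes the place of the periodic identification in [3]. The interior D-particles stay at rest, and the two at the ends move inward. Splitting and joining are exactly resonant throughout, yet (9) holds on any interval before an end particle meets its neighbor. For a general network, the balance of tensions required in [3] is unnecessary. Only the charge condition (5) is needed, and an unbalanced tension accelerates the D-particle according to (7).

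## 5 Non-wrapping closed string

Take $n_{i,i+1}=1$ with $i$ modulo $N$, and all other $n_{ij}=0$. Put $h=2\pi/N$ and $u=\sqrt h\,s$. Let $\partial_\pm$ be the forward and backward difference quotients with step $h$. In this section a dot means $\partial_u$. Then (7) reads
$$\ddot x=\partial_-\tau,\qquad\partial_+x=\ell\tau,\qquad|\tau|=1.\tag{13}$$
Its formal limit is
$$\partial_u^2r=\partial_\sigma\Big(\frac{\partial_\sigma r}{|\partial_\sigma r|}\Big),\qquad\sigma\in\mathbb R/2\pi\mathbb Z.\tag{14}$$
This describes a closed string of constant tension whose inertia comes from a fixed density of D-particles. By the Cauchy-Kovalevskaya theorem, any embedded analytic loop with any analytic velocity is the initial value of a solution on some time interval.

**Statement (II).** *Let $r(u,\sigma)$, $0\le u\le u_0$, be a smooth solution of (14) that is an embedding for each $u$. For all large $N$ there are $\epsilon_N>0$ and an exact solution of (1) with the following property. At each $u$, with probability at least $1-1/N$, the $i$th D-particle lies within $C_r/N^2$ of $r(u,ih)$ for all $i$, consecutive D-particles are joined by exactly one string, and there are no other strings. The constant $C_r$ depends only on $r$.*

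We first show that (13) converges to (14), with constants independent of $N$. Give $x_i$ the initial position and velocity of $\bar x_i=r(u,ih)$, and write $\partial_+\bar x=\bar\ell\bar\tau$. With $\Delta_h=\partial_+\partial_-$, equation (13) and Taylor's formula give
$$\partial_u^2(\ell\tau)=\Delta_h\tau,\qquad\partial_u^2(\bar\ell\bar\tau)=\Delta_h\bar\tau+O(h^2).$$

The tension does not resist longitudinal strain, so we treat $\ell$ and $\tau$ separately. Because $|\tau|=1$, we have exactly $\tau\cdot\Delta_h\tau=-\frac12(|\partial_+\tau|^2+|\partial_-\tau|^2)$. Hence
$$\ddot\ell=\ell|\dot\tau|^2-\tfrac12\big(|\partial_+\tau|^2+|\partial_-\tau|^2\big),\qquad\ell\ddot\tau-\Delta_h\tau=-2\dot\ell\dot\tau-\ddot\ell\tau.\tag{15}$$
After the first equation is substituted into the second, both right sides are polynomials in $Z=(\ell,\dot\ell,\tau,\dot\tau,\partial_+\tau,\partial_-\tau)$. The barred variables satisfy (15) up to $O(h^2)$.

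Let $\delta$ denote unbarred minus barred quantities, and suppose for the moment that $\max_i|\delta Z_i|\le\frac12\min\bar\ell$. Then both $\delta\ddot\ell$ and $\ell\,\delta\ddot\tau-\Delta_h\delta\tau$ are $O(|\delta Z|+h^2)$. The quantity
$$\mathcal E=h\sum_i\big(\delta\ell^2+\delta\dot\ell^2+|\delta\tau|^2+\ell|\delta\dot\tau|^2+|\partial_+\delta\tau|^2\big)_i$$
is comparable to $h\sum_i|\delta Z_i|^2$. Summation by parts gives $\dot{\mathcal E}\le C(\mathcal E+h^4)$, and $\mathcal E(0)=0$. Therefore $\mathcal E\le Ch^4$ and $\max|\delta Z|\le Ch^{3/2}$. For small $h$, continuity shows that the supposition holds up to $u_0$.

The average of $\ddot x_i$ is zero and that of $\ddot{\bar x}_i$ is $O(h^2)$. Also $h\sum_i|\partial_+\delta x_i|^2\le Ch^4$. Summing the differences and using the Cauchy-Schwarz inequality, we get
$$\max_i|x_i-\bar x_i|\le Ch^2.\tag{16}$$

Since $r$ is an embedding, $|\bar x_i-\bar x_j|\ge h/C$ for $i\ne j$. By (16) the $x_i$ never collide when $N$ is large. We may therefore apply (I) with $T=u_0/\sqrt h$ and normalize the state. Choosing $\epsilon_N$ small enough makes both the error in (9) and the width of the packet as small as required. This proves (II).

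A simple case at finite $N$ is the rotating regular polygon, which solves (7) for all times. At angular momentum $\mathcal J$ its classical energy, in the units of $H$, is
$$E=\tfrac32\big(4N\sin^2(\pi/N)\big)^{1/3}\mathcal J^{2/3}.$$
By (I), the corresponding quantum states survive any prescribed number of revolutions when $\mathcal J$ is large enough.

## 6 Cutting of a string by a D-particle

We now compute the splitting that was bounded in Sec. 4. Let $n_{ik}\ge1$ and $n_{ij}=n_{jk}=0$, and put $m=n+1_{ij}+1_{jk}-1_{ik}$. Let $x^0$ be a configuration of distinct points with $x_j$ between $x_i$ and $x_k$. At $x^0$ define
$$\ell=\ell_{ik},\quad\ell_1=\ell_{ij}=z_1\ell,\quad\ell_2=\ell_{jk}=z_2\ell,\quad\kappa=\frac\ell{2\ell_1\ell_2},\quad\nu=\hat x_{ik}.$$

Let $b(x)$ be the component of $x_{jk}$ orthogonal to $x_{ik}$. To first order in $b$ we have $x_{ij}=\ell_1\nu-b$ and $x_{jk}=\ell_2\nu+b$. The polarizations of the two new strings become
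$$e_1+\nu\frac{b\cdot e_1}{\ell_1},\qquad e_2-\nu\frac{b\cdot e_2}{\ell_2},\qquad\Big(1-\frac{\gamma\cdot b}{2\ell_1}\Big)\zeta_1,\qquad\Big(1+\frac{\gamma\cdot b}{2\ell_2}\Big)\zeta_2.$$
Rotations within each frame can be ignored, since $B_m=0$ at $b=0$.

Inserting these into (3), we find $B_m=b\cdot\Gamma$ to first order. Put $c=(2\ell\ell_1\ell_2)^{-1/2}$ and $\Sigma(b,e)=\frac12[\gamma\cdot b,\gamma\cdot e]$. Up to a sign for each channel, the matrix elements of $b\cdot\Gamma$ are
$$\begin{aligned}
e\to e_1e_2:&\quad c\Big[\frac{(b\cdot e_1)(e\cdot e_2)}{z_1}+\frac{(b\cdot e_2)(e\cdot e_1)}{z_2}-(b\cdot e)(e_1\cdot e_2)\Big],\\
e\to\zeta_1\zeta_2:&\quad\frac c{2\sqrt{z_1z_2}}\,\zeta_1^T\big[(z_1-z_2)\,b\cdot e-\Sigma(b,e)\big]\zeta_2,\\
\zeta\to\zeta_1e_2:&\quad\frac c{2\sqrt{z_1}}\,\zeta_1^T\Big[\frac{1+z_1}{z_2}\,b\cdot e_2+\Sigma(b,e_2)\Big]\zeta,
\end{aligned}\tag{17}$$
together with the last line with $1\leftrightarrow2$. These have the form of the collinear splitting amplitudes of gauge theory [17].

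We sum $\Gamma_a^\dagger\Gamma_{a'}$ over final states, with $a,a'$ transverse. For initial bosonic polarizations $A,A'$, the first two lines of (17) give respectively
$$c^2\Big[\Big(\frac1{z_1^2}+\frac1{z_2^2}\Big)\delta_{aa'}\delta_{AA'}+\frac2{z_1z_2}\delta_{aA'}\delta_{a'A}+\Big(8-\frac2{z_1z_2}\Big)\delta_{aA}\delta_{a'A'}\Big],$$
$$\frac{2c^2}{z_1z_2}\Big[\delta_{aa'}\delta_{AA'}-\delta_{aA'}\delta_{a'A}+(1-4z_1z_2)\,\delta_{aA}\delta_{a'A'}\Big].$$
For an initial fermion we use $-\sum_e\gamma_{ae}\gamma_{a'e}=7\delta_{aa'}+6\gamma_{aa'}$, and the third line gives
$$c^2\Big[\frac{z_1^3+z_1^2z_2+2z_1z_2^2}{z_1^2z_2^2}\,\delta_{aa'}+\frac{z_2-z_1}{z_1z_2}\,\gamma_{aa'}\Big].$$
To this we add its image under $1\leftrightarrow2$.

Since $z_1+z_2=1$, both the bosonic and the fermionic totals equal $c^2\delta_{aa'}/(z_1z_2)^2$ times the identity. There are no cross terms, because the final states differ in fermion parity. The modes $(ij)$ and $(jk)$ are initially empty, so on $\mathcal F_n$
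$$\Gamma_a^\dagger\Gamma_{a'}=4\kappa^3n_{ik}\,\delta_{aa'}.\tag{18}$$

Next we specify the encounter. Fix velocities $p$. Let $v\ne0$ be the component of $p_j-z_2p_i-z_1p_k$ orthogonal to $\nu$, and let $\beta$ be orthogonal to $\nu$ and $v$. Take the solution of (7) that at $s=0$ has velocities $p$ and positions $x^0$, except that $x_j$ is displaced by $\epsilon^{1/3}\beta$. We follow it for $|s|\le\delta\equiv\epsilon^{3/10}$, which is long compared with the duration $\epsilon^{1/3}$ of the encounter. On this interval
$$b=\epsilon^{1/3}\beta+vs+O(\delta^2),\qquad D_m=\kappa|b|^2+O(\delta^3),\qquad B_m=b\cdot\Gamma+O(\delta^2).\tag{19}$$

**Statement (III).** *Start at $s=-\delta$ with a packet $\mathcal W(g\chi)$, for any fixed normalized $g$ and $\chi\in\mathcal F_n$. At $s=\delta$ the probability of the string numbers $m$ is*
$$P=16\pi^2n_{ik}\,\epsilon^{4/3}\,\frac{\kappa^{5/3}}{|v|^{2/3}}\big[y\,{\rm Ai}(y)^2+{\rm Ai}'(y)^2\big]+o(\epsilon^{4/3}),\qquad y=\Big(\frac\kappa{|v|}\Big)^{2/3}|\beta|^2.\tag{20}$$

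For the proof we replace (11), for every $m'$ in the table, by
$$\phi_{m'}(s)=-i\,g(s)\int_{-\delta}^s\exp\Big(-\frac i\epsilon\int_{s'}^sD_{m'}\Big)B_{m'}(s')\chi(s')\,ds'.$$
Then $(i\partial_s-Q-D_{m'}(s)/\epsilon)\phi_{m'}=B_{m'}\phi_0$ exactly. Only the second and third kinds of terms in Sec. 4 remain, together with the error in (10).

If $D_{m'}(x^0)\ne0$, integration by parts gives $\phi_{m'}=O(\epsilon)$, and these terms are $O(\sqrt\epsilon)$. If $D_{m'}(x^0)=0$, then $D_{m'}=O(\delta^2)$, so (6) gives $\phi_{m'}=O(\delta^2)$ and $\partial_xD_{m'}=O(\delta)$. By Duhamel's formula the total error is
$$O\big(\delta\sqrt\epsilon+\delta^3+\delta^4/\sqrt\epsilon\big)=O(\epsilon^{7/10}).$$

We evaluate $\phi_m(\delta)$ using (19). Freezing $\chi$ and dropping the remainder in $B_m$ costs $O(\delta^3)$. Dropping the remainder in the phase costs $O(\delta^6/\epsilon)$. Extending the integral to the whole line costs $O(\epsilon/\delta)$, by integration by parts. All three are $O(\epsilon^{7/10})=o(\epsilon^{2/3})$.

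Putting $s=\epsilon^{1/3}s'$ and $\lambda=(\kappa|v|^2)^{1/3}$, we are left with a phase times $g\,(I\cdot\Gamma)\chi$, where
$$I=\epsilon^{2/3}\int_{-\infty}^\infty(\beta+vs')\,e^{i\kappa(|\beta|^2s'+|v|^2s'^3/3)}ds'=2\pi\epsilon^{2/3}\Big[\frac\beta\lambda{\rm Ai}(y)-\frac{iv}{\lambda^2}{\rm Ai}'(y)\Big].$$
Its squared length is
$$|I|^2=\frac{4\pi^2\epsilon^{4/3}}{\kappa\lambda}\big[y\,{\rm Ai}(y)^2+{\rm Ai}'(y)^2\big].$$
Multiplying by $4\kappa^3n_{ik}$ from (18) proves (20).

In the unscaled variables of $H$, the factor $\epsilon^{4/3}$ disappears and $\beta$ becomes the actual impact parameter. A D-particle can therefore cut a string within a distance of order $(|v|/\kappa)^{1/3}$, which grows with the length of the string. The Airy functions are those familiar from emission in a constant crossed field [18], as one expects from the T-duality between velocity and electric field. The splitting of long strings on D-branes has been computed from the world sheet in [19], in a different regime.

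## 7 Conclusion

We have constructed quantum states of M(atrix) theory for arbitrary networks of fundamental strings, and shown that they move with the correct tension. The gapless splitting and joining processes are controlled by the inequality (6). The construction includes non-wrapping closed strings of arbitrary shape with their transverse vibrations, and the same vertex gives the cutting probability (20).

The following problems are not solved here.

- The same statements on a torus, where the model is a quantum field theory.
- Estimates uniform in $N$ and in time. In (II) the size of the loop is taken large after $N$ is fixed.
- Closed strings that carry no D-particles, and the oscillator levels of a single open string. Both are among the questions raised in [3]. The vibrations in (14) are instead collective modes whose inertia is supplied by D-particles.
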